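# Virtual snippets as entropy estimators for time-symmetric and blurred events

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time asymmetry of an observed record bounds entropy production from below, but it can be arbitrarily small if events have no direction or blur several transitions. We show that such records reveal much more than their time asymmetry. If no two transitions with the same signal end in the same state, rapid back-and-forth crossings probe the hidden state. The statistics of snippets between states that are never observed can then be computed from the data. The resulting bound needs no Markovian event and no knowledge of the hidden network. It contains the snippet estimator and the recent excursion-resolved estimator as special cases, and it is exact under a simple criterion on cycles. For almost all rates, undirected ticks on one link yield the full entropy production of a unicyclic network, and one subsystem of a bipartite network yields that of the whole.

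---

***Introduction and illustration of main result.***—A steady state dissipates if its microscopic trajectories can be told apart from their time reverses. Experiments rarely resolve these trajectories, so the mean entropy production rate $\sigma$ has to be bounded from partial data [1].

One family of bounds uses the precision of currents [2], waiting times or counts [3,4]. Related methods minimize $\sigma$ numerically over candidate models [5]. A second family measures the Kullback-Leibler divergence between the observed record and its reverse [6], which includes waiting-time estimators for states [7] and directed transitions [8]. Van der Meer, Degünther and Seifert [9] unified this family by cutting the record into snippets at Markovian events, which are observations that determine the microscopic state. Their estimator $\hat\sigma$ equals the divergence rate of the full record. Later bounds for blurred events likewise compare observed sequences with their reverses [10,11].

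The divergence rate is not the limit of inference. Short waiting times reveal individual rates [12], and Gu [13] recently reconstructed the excursions between the endpoints of observed transitions. This yields a bound above $\hat\sigma$, to our knowledge the strongest explicit one of its type. However, each event must be a single directed transition with known initial and final state. The method therefore excludes the time-symmetric events that motivated Ref. [9], as well as all blurred events.

In this Letter, we construct an estimator that covers these cases. Consider the paradigmatic model of Ref. [9], a ring of states $1,2,3$ in which state $1$ is visible and each crossing of the link between $2$ and $3$ produces a tick without direction. We will need only the ticks. Let $\nu$ be their rate, $R(t_1,\dots,t_n)$ the rate density of $n+1$ consecutive ticks with waiting times $t_1,\dots,t_n$, and $\partial_k\equiv\partial/\partial t_k$. The escape rates $r_2,r_3$ of the two hidden states are the roots of

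$$
R\,r^2+(\partial_1R+\partial_2R)\,r+\partial_1\partial_2R=0, \tag{1}
$$

where $R(t_1,t_2)$ and its derivatives are taken at $t_1=t_2=0$. If the roots differ, the rates of crossings $2\to3$ and $3\to2$ are

$$
\nu_\pm=\frac{\nu}{2}\left[1\pm\frac{\partial_1R-\partial_2R}{(r_2-r_3)R}\right], \tag{2}
$$

and, for any $t>0$,

$$
\sigma=(\nu_+-\nu_-)\ln\left.\frac{\nu_+(r_3+\partial_1)(r_2+\partial_3)R(t_1,t,t_3)}{\nu_-(r_2+\partial_1)(r_3+\partial_3)R(t_1,t,t_3)}\right|_{t_1=t_3=0}. \tag{3}
$$

Four consecutive ticks thus give the exact entropy production, whereas $\hat\sigma$ recovers a fraction that can be arbitrarily small. For general networks, we will derive an estimator $\hat\sigma_V$ built on a set $V$ of states that need not be observed. It is a lower bound on $\sigma$ for all rates. For almost all rates, and with a suitable $V$ whenever Ref. [9] applies, it satisfies

$$
\sigma\ge\hat\sigma_V\ge\hat\sigma. \tag{4}
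$$

***General setup.***—We consider a finite, connected Markov network in its steady state $\mathbf p=(p_i)$. Two states share at most one link, whose rates $k_{ij}$ and $k_{ji}$ are both positive. The escape rates are $r_i=\sum_jk_{ij}$, and $\sigma=\sum_{ij}p_ik_{ij}\ln(p_ik_{ij}/p_jk_{ji})$. The observer knows neither the graph nor its size.

Each transition is either silent or emits a label $c$. The reverse of a silent transition is silent, and the reverse of a $c$-transition has a label $\tilde c$ that depends only on $c$. A label is undirected if $\tilde c=c$ and blurred if it belongs to several links. Observed states, simple or compound, are described by labeling the transitions that enter and leave them.

Let $K_c$ be the matrix that contains the rates of the $c$-transitions. Let $W$ contain the silent rates off the diagonal and $-r_i$ on it. With $\mathcal E[X]\equiv\mathbf p\,X\,\mathbf 1$, where $\mathbf 1$ is a column of ones, a record with labels $c_1,\dots,c_n$ and waiting times $t_0,\dots,t_n$ has the density

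$$
\mathcal P[\Gamma]=\mathcal E\big[e^{Wt_0}K_{c_1}e^{Wt_1}\cdots K_{c_n}e^{Wt_n}\big]. \tag{5}
$$

The derivatives of Eq. (5) at vanishing waiting times give $\mathcal E[X]$ for every product $X$ of the matrices $W$ and $K_c$. We call a matrix *accessible* if it is a polynomial in $W$ and the $K_c$ with coefficients that follow from the observed statistics, or a convergent series of such polynomials. Sums, products and exponentials of accessible matrices are accessible. For accessible $X$, the number $\mathcal E[X]$ follows from the data although $X$ itself is unknown.

We will use the main result of Ref. [9] in the following form. Cut a record at recurring Markovian events $I,J,\dots$ that occur with rates $\nu_I$, and let $\psi_{I\to J}(\Gamma)$ be the conditional density of the snippet $\Gamma$ from $I$ to $J$. Then

$$
\hat\sigma\equiv\lim_{T\to\infty}\frac1T\left\langle\ln\frac{\mathcal P[\Gamma]}{\mathcal P[\tilde\Gamma]}\right\rangle=\sum_{IJ}\nu_I\int d\Gamma\,\psi_{I\to J}(\Gamma)\ln\frac{\psi_{I\to J}(\Gamma)}{\psi_{\tilde J\to\tilde I}(\tilde\Gamma)}. \tag{6}
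$$

The average is over records of duration $T$, and $\int d\Gamma$ sums over labels and integrates over waiting times. For a record without Markovian events, $\hat\sigma$ denotes the upper limit in Eq. (6).

***Flickers as probes of hidden states.***—We call a label *non-merging* if no two of its transitions end in the same state. As with the Markov property of an event, the observer must know this from the nature of the signal. It is a weaker requirement. If all $c$-transitions end in one state, so that $c$ is Markovian, then $\tilde c$ is non-merging. An undirected link and any class of disjoint links are also non-merging, although they are not Markovian.

Consider a flicker, *i.e.*, an event $c$ followed immediately by $\tilde c$. A term $(K_c)_{ij}(K_{\tilde c})_{ji'}$ is nonzero only if both $i\to j$ and $i'\to j$ carry the label $c$. For a non-merging label, this forces $i=i'$. Hence

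$$
F_c\equiv K_cK_{\tilde c}=\sum_i\Big(\sum_{j:\,(ij)\in c}k_{ij}k_{ji}\Big)P_i \tag{7}
$$

is diagonal, where $P_i$ projects onto state $i$.

For a single undirected link between $a$ and $b$, Eq. (7) has the same value at both ends. The duration of the flicker tells them apart. The two states share no silent link, so $W_{ab}=W_{ba}=0$ and

$$
F_c'\equiv-K_cWK_c=k_{ab}k_{ba}\,(r_bP_a+r_aP_b) \tag{8}
$$

is diagonal as well. We refer to the accessible diagonal matrices (7) and (8) as *probes*.

For a probe $F$, the moments $\mathcal E[F^n]=\sum_ip_iF_{ii}^n$ follow from the data. They determine the finite set of values $f$ on the diagonal of $F$, because all $p_i$ are positive. The projector onto the states with $F_{ii}=f$,

$$
\Pi_f=\prod_{f'\ne f}\frac{F-f'}{f-f'}, \tag{9}
$$

is therefore accessible. We call the list of all probe values of a state its *color*. The projector $\Pi_\alpha$ onto the states of color $\alpha$ is a product of projectors (9). A color occurs if and only if $\mathcal E[\Pi_\alpha]>0$.

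An undirected non-merging label may cover several links, which are then disjoint. If their products $k_{ij}k_{ji}$ are known to differ, each $\Pi_fK_c$ with $f\neq0$ is the matrix of a single link and supplies a probe (8). This is the only probe whose validity depends on the values of the rates.

For almost all rates on a given graph, every initial state of a non-merging label has a color of its own. Indeed, let $i$ be such a state and $i'$ any other state. Their entries in Eq. (7) are different polynomials in the rates unless $i$ and $i'$ are the ends of one undirected link. In that case Eq. (8) separates them, except on the hyperplane $r_i=r_{i'}$.

Related algebra is known from the theory of aggregated Markov processes, whose rates are in general fixed only up to a similarity transformation [14]. Distinct intensities remove this freedom for modulated Poisson processes [15]. Diagonalizing a product like (7) underlies a canonical form for ion-channel models [16]. Here, Eqs. (7)–(9) are identities in the true network, so no model has to be fitted or assumed to be minimal.

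***Derivation of main result.***—Choose any nonempty set of colors. Let $V$ be the set of states that carry them, and let $Q=1-\sum_\alpha\Pi_\alpha$ project onto all other states. A *passage* starts with a jump out of a state in $V$ and ends with the next arrival in $V$. It may consist of a single jump. The associated *virtual snippet* retains the initial color $\alpha$, the final color $\beta$, and the labels and waiting times

$$
\Gamma=(c_0,t_1,c_1,\dots,t_n,c_n).
$$

The first and last jump may be silent, which we denote by the undirected label $\emptyset$ with $K_\emptyset\equiv W$.

While the system stays outside $V$ and emits no label, it propagates with $U(t)=Q\,e^{QWQt}$. Virtual snippets thus occur with the rate density

$$
\mu_{\alpha\beta}(\Gamma)=\mathcal E\big[\Pi_\alpha K_{c_0}U(t_1)K_{c_1}\cdots U(t_n)K_{c_n}\Pi_\beta\big]. \tag{10}
$$

The one exception is a single silent jump within a color. This snippet is its own reverse and does not contribute below.

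Every factor in Eq. (10) is accessible. The observed statistics therefore determines $\mu_{\alpha\beta}$, even though no virtual snippet need be identifiable in the record. Our main result is the estimator

$$
\hat\sigma_V=\sum_{\alpha\beta}\int d\Gamma\,\mu_{\alpha\beta}(\Gamma)\ln\frac{\mu_{\alpha\beta}(\Gamma)}{\mu_{\beta\alpha}(\tilde\Gamma)}, \tag{11}
$$

with $\tilde\Gamma=(\tilde c_n,t_n,\dots,t_1,\tilde c_0)$. Pairing each snippet with its reverse shows that $\hat\sigma_V\ge0$.

To prove $\sigma\ge\hat\sigma_V$, we apply the usual log-sum argument [6,17] to passages. A passage $\gamma$ starting in $a$ occurs with a rate density $w(\gamma)$ given by $p_a$ times its jump rates and the survival factors of its intermediate sojourns. These factors are the same for the reversed passage, so

$$
\Delta s(\gamma)\equiv\ln\frac{w(\gamma)}{w(\tilde\gamma)}=\sum_{(ij)\in\gamma}\ln\frac{p_ik_{ij}}{p_jk_{ji}}. \tag{12}
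$$

Every jump of a long trajectory belongs to exactly one passage, which implies $\sigma=\int d\gamma\,w(\gamma)\Delta s(\gamma)$. Time reversal maps the passages behind $(\alpha,\beta,\Gamma)$ one-to-one onto those behind $(\beta,\alpha,\tilde\Gamma)$. Grouping the passages by their virtual snippet gives

$$
\sigma-\hat\sigma_V=\sum_{\alpha\beta}\int d\Gamma\,\mu_{\alpha\beta}(\Gamma)\,D\!\left[\frac{w(\gamma)}{\mu_{\alpha\beta}(\Gamma)}\,\middle\|\,\frac{w(\tilde\gamma)}{\mu_{\beta\alpha}(\tilde\Gamma)}\right]\ge0. \tag{13}
$$

Here $D$ is the Kullback-Leibler divergence between the two conditional distributions of $\gamma$. The gap vanishes if and only if the virtual snippet determines $\Delta s$ almost surely. We have not assumed that a color is a single state, so unnoticed coincidences between the values of a probe do not invalidate the bound.

For the second inequality in Eq. (4), suppose that each chosen color is a single state. The *virtual record*, which consists of the observed labels and all visits to $V$, then has these visits as Markovian events. Its snippet densities are $\psi_{a\to b}=\mu_{ab}/\nu_a$ with $\nu_a=p_ar_a$. The resulting Eq. (6) differs from Eq. (11) by $\sum_{ab}\int d\Gamma\,\mu_{ab}\ln(\nu_a/\nu_b)$, which vanishes because each state is entered as often as it is left. Thus $\hat\sigma_V$ is the divergence rate of the virtual record.

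Erasing the visits to $V$ yields the observed record and commutes with time reversal. The data-processing inequality [17] therefore gives $\hat\sigma_V\ge\hat\sigma$. By the same argument, adding further single-state colors to $V$ cannot lower the bound.

A Markovian event always provides a single-state color, so the improvement is available for all rates whenever Ref. [9] applies. If the only Markovian events are observed states and $V$ consists of them, Eq. (11) reduces to the estimator of Ref. [9]. If all labels are single directed transitions and $V$ consists of their endpoints, it reduces to that of Ref. [13]. For blurred or undirected classes of disjoint links, it generically equals the value that Ref. [13] would reach with a detector that resolves every link and its direction.

***Paradigmatic example.***—Let $K$ be the matrix of the ticks between $2$ and $3$, let $g\equiv k_{23}k_{32}$, and treat all other transitions as silent. Then $R(t_1,\dots,t_n)=\mathcal E[Ke^{Wt_1}K\cdots e^{Wt_n}K]$. The block of $e^{Wt}$ on the states $2,3$ equals $\mathrm{diag}(e^{-r_2t},e^{-r_3t})$ up to $O(t^2)$. Up to terms of second order in either waiting time,

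$$
R(t_1,t_2)=g\left(\nu_+e^{-r_3t_1-r_2t_2}+\nu_-e^{-r_2t_1-r_3t_2}\right). \tag{14}
$$

At the origin, we find

$$
R=g\nu,\qquad \partial_1R+\partial_2R=-(r_2+r_3)R,\qquad \partial_1\partial_2R=r_2r_3R,
$$

and $\partial_1R-\partial_2R=g(r_2-r_3)(\nu_+-\nu_-)$. These relations prove Eqs. (1) and (2) for an arbitrary hidden network.

For $\{a,b\}=\{2,3\}$, Eqs. (7) and (8) give

$$
(r_a+\partial_\tau)\,Ke^{W\tau}K\big|_{\tau=0}=g\,(r_a-r_b)P_a. \tag{15}
$$

With $G(t)\equiv e^{Wt}$, the argument of the logarithm in Eq. (3) becomes

$$
\frac{\nu_+p_3G_{32}(t)}{\nu_-p_2G_{23}(t)}=\frac{k_{23}G_{32}(t)}{k_{32}G_{23}(t)}.
$$

If the network has a single cycle that contains the ticking link, the silent links form a tree. All silent paths from $3$ to $2$ then have the same ratio of forward to backward weight. The expression above equals $e^{\mathcal A}$, where the affinity $\mathcal A$ is the sum of $\ln(k_{ij}/k_{ji})$ around the cycle. Since $\sigma=(\nu_+-\nu_-)\mathcal A$, Eq. (3) holds for every such network with $r_2\neq r_3$.

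For the three-state ring, the estimator of Ref. [9] corresponds to $V=\{1\}$. A snippet with an odd number of ticks arises from two passages with $\Delta s=\pm\mathcal A$, so Eq. (13) gives $\hat\sigma<\sigma$ whenever $\mathcal A\ne0$. Reversing the waiting times of a snippet of duration $t$ changes the logarithm of the weight of either state sequence by at most $|r_2-r_3|\,t$. Since snippets fill a fraction $1-p_1$ of the time,

$$
\hat\sigma\le|r_2-r_3|. \tag{16}
$$

The gain $\hat\sigma_V/\hat\sigma$ obtained with $V=\{2,3\}$ is thus unbounded. The random rates used in Ref. [9] have $r_2\ne r_3$ with probability one, so the quality factor becomes one throughout that ensemble.

The condition $r_2\ne r_3$ cannot simply be dropped. If $k_{23}=k_{32}$ and $k_{21}=k_{31}$, the observed statistics depends on $k_{12}$ and $k_{13}$ only through their sum, whereas $\mathcal A=\ln(k_{12}/k_{13})$. The data then coincide with those of an equilibrium network. Every valid estimator that is continuous in the statistics must tend to zero near this point. Equation (3) stays exact arbitrarily close to it, at the price of becoming ill-conditioned.

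***Exactness and optimality.***—From now on, each color in $V$ is a single state. We call a cycle *unresolved* if it contains at most two states of $V$ and no link between two states of $V$. Then

$$
\hat\sigma_V=\sigma\quad\text{if all unresolved cycles have zero affinity.} \tag{17}
$$

The condition is also necessary if every labeled transition connects two states of $V$.

For sufficiency, fix $a,b\in V$. Consider the subgraph formed by $a$, $b$ and all states outside $V$, with a direct link between $a$ and $b$ removed. All of its cycles are unresolved. If their affinities vanish, the terms in Eq. (12) are differences of a potential on this subgraph. All passages from $a$ to $b$ with more than one jump then have the same $\Delta s$. Single jumps are resolved completely, so the gap (13) vanishes.

For necessity, note that a passage with more than one jump now reveals only $a$, $b$ and its duration. Every admissible state sequence contributes at every duration. It therefore suffices to find two such passages with the same ends and different $\Delta s$. Take an unresolved cycle with nonzero affinity. If it contains two states of $V$, its two arcs are such passages. If it contains one, its two orientations are. If it contains none, follow a shortest path from $V$ to the cycle and back, with and without one turn around the cycle.

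In particular, the estimator is exact if $V$ misses at most one state, since no cycle is then unresolved. For almost all rates, a train of identical ticks thus yields $\sigma$ if the ticking links are disjoint and cover all states but at most one. The silent links may form arbitrarily many driven cycles.

A second application concerns bipartite networks, the standard models for sensors and autonomous demons [18]. Their states are pairs $(x,y)$, and each transition changes only one variable. Suppose that we observe $x$, which can jump from every state, and know nothing about $y$. The label $x\to x'$ is automatically non-merging, because the jump preserves $y$. Its probe takes the values $k^y_{xx'}k^y_{x'x}$, where $k^y_{xx'}$ is the rate at fixed $y$.

If, for each $x$, the lists of these products differ between different $y$, every state has its own color. This holds for almost all rates. The trajectory of $x$ then determines the number of hidden states, all rates

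$$
k_{ij}=\frac{\mathcal E\big[P_i\,(W+\sum_cK_c)\,P_j\big]}{\mathcal E[P_i]}, \tag{18}
$$

and the entropy production of both subsystems. For two observed levels, this identifiability parallels that of Ref. [16]. If some lists coincide, as for rates with a $y$-independent geometric mean, Eq. (11) remains a lower bound.

Where a gap remains, it cannot be closed within the class for which Ref. [9] was formulated, namely arbitrary stationary dynamics with a path weight. Let $V$ contain both ends of all links used as probes. The virtual record, viewed as a system in its own right, belongs to this class. It produces the same observations and has the same probing links between the same memoryless states. Its entropy production is $\hat\sigma_V$. A larger bound must therefore use further assumptions about the hidden dynamics, as the bounds of Refs. [2–4] do.

***Virtual Markovian events.***—Even for resolved directed transitions, the reconstruction of Ref. [13] needs a short-time limit, a derivative and an inverse Laplace transform. We now show that its value can be approached by rigorous bounds that need none of these.

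Let the record consist of directed transitions $I,J,\dots$ and their reverses, with rates $k_I$, and let $V$ be the set of their endpoints. The event $\tilde I$ leaves the system in the initial state of $I$. Hence $A_{IJ}(t)\equiv\psi_{\tilde I\to J}(t)$ is the waiting-time density for $J$ when starting from that state.

Imagine that the system emits marks of type $I$ at rate $\lambda k_I$ while it occupies the initial state of $I$. Marks do not affect the dynamics and are time-symmetric Markovian events. Define $A^\lambda_{IJ}(t)$ like $A_{IJ}(t)$, but count only histories without a mark. The corresponding density for the next event to be a mark of type $J$ is $\lambda A^\lambda_{IJ}(t)$. Splitting each history at its first mark gives the matrix equation

$$
A(t)=A^\lambda(t)+\lambda\int_0^tds\,A^\lambda(s)A(t-s). \tag{19}
$$

This Volterra equation of the second kind has a unique solution, and it does not contain the unknown $k_I$.

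We now apply Eq. (6) to the marked record. Marks of type $I$ occur at rate $\lambda\nu_I$. The terms with $\ln\lambda$ cancel because snippets start and end with marks equally often. We obtain

$$
\hat\sigma_\lambda=(1+\lambda)\sum_{IJ}(\nu_{\tilde I}+\lambda\nu_I)\int_0^\infty dt\,A^\lambda_{IJ}(t)\ln\frac{A^\lambda_{IJ}(t)}{A^\lambda_{JI}(t)}. \tag{20}
$$

Marks can be generated from the virtual record, and deleting them at random lowers $\lambda$. Both operations commute with time reversal. Hence $\hat\sigma_\lambda$ is nondecreasing, starts at $\hat\sigma_0=\hat\sigma$, and never exceeds $\hat\sigma_V$.

It also converges to $\hat\sigma_V$. To see this, cut the record only at the marks present for $\lambda=1$, and add further marks as $\lambda$ grows. By Eq. (6), $\hat\sigma_\lambda$ is a fixed rate times the divergence between the law of one such piece and that of its reverse. The added marks become dense in every sojourn in $V$, so in the limit they determine the virtual record of the piece. Given that record, they have the same law in both time directions. The claim follows because relative entropy converges along increasing $\sigma$-fields [19].

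The gain is strict for every $\lambda>0$ whenever some ratio $\psi_{I\to J}(t)/\psi_{\tilde J\to\tilde I}(t)$ depends on $t$. By the chain rule, $\hat\sigma_\lambda-\hat\sigma$ is the average divergence between the marks within an observed snippet and the mirrored marks within its reverse. Given a snippet from $I$ to $J$ of duration $t$, the density of marks of type $J$ at a time $u$ before its end is

$$
\lambda\,\psi_{\tilde J\to J}(u)\,\frac{\psi_{I\to J}(t-u)}{\psi_{I\to J}(t)}. \tag{21}
$$

The mirrored density follows by replacing $\psi_{I\to J}$ with $\psi_{\tilde J\to\tilde I}$. The two agree for all $u<t$ only if the ratio is constant. The time dependence that signals a hidden cycle in Ref. [9] thus always leads to a strictly better bound.

Finally, Eq. (19) is stable in the norm $\|A\|=\max_I\sum_J\int dt\,|A_{IJ}(t)|$. Reading products as convolutions, we have $(1+\lambda A)^{-1}=1-\lambda A^\lambda$. Its norm is below two, because $(1+\lambda)A^\lambda$ is normalized. For an empirical matrix $B$ with $\|B-A\|=\delta<1/(2\lambda)$, the identity $B^\lambda-A^\lambda=(1+\lambda B)^{-1}(B-A)(1+\lambda A)^{-1}$ and a Neumann series give

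$$
\|B^\lambda-A^\lambda\|\le\frac{4\delta}{1-2\lambda\delta}. \tag{22}
$$

The parameter $\lambda$ therefore trades the tightness of the bound against the error of the reconstructed distributions.

***Concluding perspective.***—We have shown that snippets need not begin and end at events that an observer can see. Non-merging events suffice to compute the statistics between hidden states. Generically, neither the loss of direction nor the blurring of disjoint links costs any information. This turns the snippet bound into an equality for the model that introduced it, and for generic bipartite networks observed through one subsystem.

Like Refs. [9,13], these results refer to exact stationary statistics. Flickers are rare, and separating many colors requires long runs of them or an analytic fit of the waiting-time densities. We have not determined how much data this takes. Likewise, Eq. (22) controls the reconstructed distributions and not the error of the logarithmic estimator. Both questions matter for applications.

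We claim no general ordering between $\hat\sigma_V$ and bounds based on precision, which can exceed waiting-time estimators [20]. Since the full statistics of the virtual record is known, however, such bounds can now be applied to currents and waiting times that were never measured.
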